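# Winding number, quasi-degeneracy and spinons in the frustrated antiferromagnetic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-$s$ Heisenberg chain with first and second neighbor couplings is studied in its spiral regime, directly on the lattice. We prove that at large $s$ a $Z_2$ winding number can be defined in its low-lying states, with an error $s^{-cs}$ per site. The Lieb-Schultz-Mattis bound on the gap, of order $s^2/L$, then holds for *integer* spin as well, on all rings of length $s\le L\le s^{cs}$. For every $a$, this excludes a unique ground state with a gap $e^{-as}$ uniform in $L$, which is what the large-$N$ solution of the $SO(3)$ sigma model predicts. On arbitrarily long chains, two spin-$\frac12$ excitations can be separated by $s^{cs}$ sites at an energy bounded independently of $s$. For half-integer spin we bound the dimerization of an isolated pair of ground states.

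## I. Introduction

Integer and half-integer spin chains are expected to have very different spectra [1]. For half-integer spin, the Lieb-Schultz-Mattis (LSM) theorem [2,3] produces an excited state with energy of order $1/L$ on a ring of $L$ sites. For integer spin the theorem is silent, since the slowly twisted ground state need not be orthogonal to the ground state. Indeed, a computer-assisted proof of a uniform gap for the nearest-neighbor spin-1 chain has recently been given [4].

Frustration changes the semi-classical picture behind these expectations. Consider the ring

$$
H=J\sum_x \mathbf S_x\cdot\mathbf S_{x+1}+J'\sum_x \mathbf S_x\cdot\mathbf S_{x+2},\qquad J'>0,\quad \xi=\frac{J}{4J'}. \tag{1}
$$

For $0<|\xi|<1$ the classical ground state is a planar spiral of pitch $\alpha\in(0,\pi)$, with $\cos\alpha=-\xi$. The order parameter is then a rotation matrix, as on the triangular lattice [5]. Rao and Sen [6] and Allen and Sénéchal [7] derived the corresponding $SO(3)$ sigma model. From its large-$N$ solution, Allen and Sénéchal obtained a singlet ground state with a gap

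$$
\Delta\propto Js\,\exp\left\{-\frac{2\pi s}{3}\sqrt{\frac{1-\xi}{(1+\xi)(2\xi^2-2\xi+1)}}\right\} \tag{2}
$$

to two triplets. They proposed this spectrum for integer spin. For half-integer spin it contradicts the LSM theorem, and they suggested that neglected discontinuous configurations were responsible.

Later work brought in the group $\pi_1(SO(3))=Z_2$ and its vortices [8]. Rao and Sen [9] found a correlation length exponential in $s$, and a flow toward the principal chiral model, whose particles have spin $\frac12$. They related the two winding sectors to the LSM twist, and argued that tunneling between them leaves a unique ground state only for integer spin. The same defects occur in spin tubes [10,11], where Chen *et al.* [11] estimated their action to be quadratic in the inverse coupling. All these arguments are heuristic. Numerically, the spin-1 chain has a first order transition [12] at which spinons are deconfined [13].

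Here we prove three statements about the Hamiltonian (1) itself. We use neither a continuum limit nor reflection positivity. Fix $\xi$ with $0<|\xi|<1$, so that ferromagnetic $J$ is allowed. The positive constants $c$, $C$ and $s_0$ depend on $\xi$ only, and $C$ may change from line to line. Throughout, $s\ge s_0$ and $L\ge s$. Let $E_0\le E_1\le\cdots$ be the levels of $H$, counted with multiplicity, and put

$$
\delta_L=2\pi^2(|J|+4J')\,\frac{s(s+1)}{L}. \tag{3}
$$

A *window* is an interval $B_x=\{x,\dots,x+\ell-1\}$, with $\ell=\lfloor s^{1/30}\rfloor$. We identify $SU(2)$ with the unit quaternions. A sequence $u_z\in SU(2)$ is *slow* if $|u_{z+1}-u_z|\le\pi/s$, and $U$ denotes the operator that rotates each spin $z$ by $u_z$.

**(A)** *For integer as well as half-integer $s$, and for all $L\le s^{cs}$,*

$$
E_1-E_0\le 2\delta_L . \tag{4}
$$

**(B)** *Let $L$ be arbitrarily large and $0<y-x\le\min(L/2,s^{cs})$. There are sixteen Hermitian operators $G^{\mu\nu}$, $\mu,\nu=0,\dots,3$, acting on the sites $x,\dots,y+\ell-1$, such that every normalized ground state $\psi$ obeys*

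$$
\sum_{\mu\nu}\|G^{\mu\nu}\psi\|^2\ge1-\frac Cs,\qquad
\sum_{\mu\nu}\langle G^{\mu\nu}\psi|H-E_0|G^{\mu\nu}\psi\rangle\le CJ'. \tag{5}
$$

*They carry spin $\frac12$ at each end: for every slow $u$ that is constant on $B_x$ and on $B_y$,*

$$
\Big\|U^\dagger G^{\mu\nu}U\psi-\sum_{\mu'\nu'}(u_x)^{\mu}{}_{\mu'}(u_y)^{\nu}{}_{\nu'}\,G^{\mu'\nu'}\psi\Big\|\le s^{-cs}. \tag{6}
$$

Here $(u)^\mu{}_{\mu'}$ is the matrix of left multiplication by $u$ on the quaternions, a sum of two spin-$\frac12$ representations.

**(C)** *Let $s$ be half-integer and $L\le s^{cs}$ be even. If $E_2-E_0\ge4\delta_L$, then every normalized combination $\psi$ of the two lowest states obeys*

$$
|\langle\psi|\mathbf S_x\cdot\mathbf S_{x+1}-\mathbf S_{x+1}\cdot\mathbf S_{x+2}|\psi\rangle|\le s^{-cs}. \tag{7}
$$

The essential point is that $s^{cs}$ exceeds every exponential of $s$. These statements therefore reach far beyond the correlation lengths predicted in Refs. [7,9]. To our knowledge, not even an exponentially small bound on the gap of the rings (1) had been proved for integer spin.

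The winding number is constructed in Sec. II. Statements (A), (C) and (B) are derived from it in Sec. III. In Sec. IV we compare them with the field theory and say what remains open.

## II. Semi-classical construction of the winding number

In this section we attach a sign $w=\pm1$ to all spin configurations outside a set of very small weight. The outcome is contained in Eqs. (26)–(28). Lifting the order parameter to $SU(2)$ site by site would not be accurate enough, since a single local defect spoils that procedure. We shall instead measure defects by the action needed to remove them, and show that those of moderate action cannot change the winding.

We choose units in which $J'=2$ and add a constant to $H$, so that

$$
H=\sum_x\mathbf T_x^2,\qquad \mathbf T_x=\mathbf S_{x-1}+2\xi\,\mathbf S_x+\mathbf S_{x+1}. \tag{8}
$$

For a configuration $n=(\mathbf n_x)$ of unit vectors, put $\mathbf t_x=\mathbf n_{x-1}+2\xi\mathbf n_x+\mathbf n_{x+1}$. For an interval $B$, let $V_B(n)$ be the sum of those $|\mathbf t_x|^2$ that involve only sites of $B$. A *spiral* is a configuration $\mathbf n_x=R(\cos\alpha x,\sin\alpha x,0)$ with $R\in SO(3)$. It has $V_B=0$.

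When $\mathbf n_{x+1}\ne\pm\mathbf n_x$, orthonormalizing the pair $(\mathbf n_x,\mathbf n_{x+1})$ defines a frame $F_x\in SO(3)$. A spiral has $F_x=RZ^x$, where $Z$ is the rotation by $\alpha$ about the third axis.

Squaring the identity $2\xi\mathbf n_x+\mathbf n_{x\pm1}=\mathbf t_x-\mathbf n_{x\mp1}$ and using $\xi\neq0$, we find

$$
|\mathbf n_x\cdot\mathbf n_{x\pm1}+\xi|\le C|\mathbf t_x|. \tag{9}
$$

Since $|\xi|<1$, each of these two pairs lies within $C|\mathbf t_x|$ of a pair making the exact angle $\alpha$. Correct the first pair of $B$ in this way, keeping its frame if it has one, and continue it to a spiral $m$. The difference $n-m$ obeys a linear recursion with source $\mathbf t_x$ and bounded homogeneous solutions $e^{\pm i\alpha x}$. Hence

$$
\max_{x\in B}|\mathbf n_x-\mathbf m_x|\le C\sqrt{|B|\,V_B(n)}. \tag{10}
$$

In particular, there is a constant $t_0>0$ such that, for $|\mathbf t_x|\le t_0$, the frames $F_{x-1}$ and $F_x$ are smooth functions of the spins with bounded derivatives, and

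$$
\operatorname{dist}(F_x,F_{x-1}Z)\le C|\mathbf t_x|\le1 . \tag{11}
$$

Distances in $SO(3)$ are rotation angles.

To use classical configurations as exact quantum variables, we regard each spin as the lowest Landau level of a particle on a sphere enclosing $2s$ flux quanta. The full Hilbert space of this particle contains each angular momentum $j=s,s+1,\dots$ once [14]. Its angular momentum, still denoted by $\mathbf S_x$, satisfies

$$
\mathbf S_x=s\,\mathbf n_x+\mathbf p_x,\qquad \mathbf p_x^2=N_x+s,\qquad N_x\equiv\mathbf S_x^2-s(s+1). \tag{12}
$$

Here $\mathbf p_x$ is the kinetic angular momentum, and $[\mathbf S_x,f]=-i\,\mathbf n_x\times\nabla_xf$ for any function $f(n)$. The physical states are those with all $N_x=0$, and their wave functions $\psi(n)$ are proportional to their overlaps with spin coherent states. The projector $\Pi$ onto these states obeys $\sum_xN_x\ge2s(1-\Pi)$ and $\Pi\,\mathbf S_x\Pi=(s+1)\Pi\,\mathbf n_x\Pi$.

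We write $\langle f\rangle$ and $\Pr$ for averages and probabilities in the density $|\psi(n)|^2$. Equation (12) and the triangle inequality give the operator bound

$$
s^2V_B\le2\sum\nolimits_B\mathbf T_x^2+32\sum_{x\in B}(N_x+s), \tag{13}
$$

where $\sum_B$ runs over the terms contained in $B$.

Equation (8) defines $H$ on the enlarged space as well. We claim that there

$$
K\equiv H+20\sum_xN_x\ \ge\ E_0 . \tag{14}
$$

Indeed, $K$ conserves each $j_x$, so we may fix these. View the spin $j_x$ as a symmetric state of $2j_x$ spins $\frac12$, and discard all but $2s$ of them. This gives a physical density matrix in which the expectation of $\mathbf S_x\cdot\mathbf S_y$, $x\ne y$, is multiplied by $s^2/j_xj_y$. As $\|\mathbf S_x\cdot\mathbf S_y\|\le2j_xj_y$, that expectation changes by at most $2(j_xj_y-s^2)\le N_x+N_y$. The couplings meeting at a site add up, in absolute value, to $16|\xi|+4\le20$. The on-site terms of (8) can only decrease. This proves (14).

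Call a normalized physical eigenstate $\psi$ *low-lying* if its energy satisfies $E\le E_0+\delta_L$. Note that $\delta_L\le Cs$. Up to a constant, $K$ is the sum of the squares of the components $X$ of $\mathbf T_x$ and $\sqrt{20}\,\mathbf S_x$. These are first order operators, so for real Lipschitz $f$

$$
\|Xf\psi\|^2=\mathrm{Re}\,\langle Xf^2\psi|X\psi\rangle+\|[X,f]\psi\|^2 .
$$

Summing over $X$ and using $K\psi=E\psi$ gives

$$
\langle f\psi|K-E|f\psi\rangle\le36\,\langle|\nabla f|^2\rangle . \tag{15}
$$

The same identity gives $\langle f\psi|\sum_xN_x|f\psi\rangle=\langle|\nabla f|^2\rangle$. Since $K$ commutes with $\Pi$, and $K-E\ge-Cs$ by (14), every low-lying state obeys

$$
\|(1-\Pi)f\psi\|^2\le\frac{\langle|\nabla f|^2\rangle}{2s},\qquad
\langle\Pi f\psi|H-E|\Pi f\psi\rangle\le C\langle|\nabla f|^2\rangle . \tag{16}
$$

We next need a local energy bound that is uniform in $L$. Let $A$ be an interval of $\lfloor\sqrt s\rfloor$ sites. Let $e$ be the lowest physical energy of the open chain formed by the terms of (8) that involve no site of $A$. Then

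$$
e\ge E_0-Cs^{3/2}. \tag{17}
$$

To see this, note that in a product of coherent states the expectation of $\mathbf T_x^2$ is at most $s^2|\mathbf t_x|^2+6s$. Take a ground state of the open chain, and call a term *quiet* if its expectation is at most $6s$.

If at most one term is quiet, then $e\ge6s(L-|A|-3)$. A planar configuration whose pitch is the multiple of $2\pi/L$ nearest to $\alpha$ gives $E_0\le6sL+Cs^2/L$, and (17) follows.

Otherwise let $x_1<x_2$ label the first and last quiet terms. We build a trial state on the ring. Keep only the sites $x_1-1,\dots,x_2+1$. Measure the two outermost spins at each end in the coherent state basis, and replace them by the coherent states found. Averaged over outcomes, this multiplies each measured spin by $s/(s+1)$ in the exchange terms. The energy of the terms $x_1,\dots,x_2$ thus changes by $O(s)$.

By (9), and by (13) applied to a single quiet term, each measured pair lies within a mean square distance $C/s$ of a spiral pair. Fill the empty sites, at least $|A|$ in number, with coherent states along $R_x(\cos\alpha x,\sin\alpha x,0)$, where $R_x$ moves uniformly along a geodesic from one of these two spirals to the other. The remaining $L'$ terms of the ring then have mean energy at most $6sL'+Cs^2/|A|+Cs$. All but $|A|+2$ of them belonged to the open chain, where each cost more than $6s$. The variational principle now gives (17).

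Place a window $B$ inside $A$. Equations (13) and (17) show that, on states that are physical outside $B$,

$$
K\ge E_0+\tfrac12s^2V_B-Cs^{3/2}. \tag{18}
$$

This inequality allows us to apply Agmon's method [15]. (See Ref. [16] for other localization estimates for large spins.) To a piecewise smooth path of configurations on $B$, of any duration, assign the action

$$
\mathcal A=\int d\tau\,\Big\{\sum_{x\in B}|\dot{\mathbf n}_x|^2+V_B(n)\Big\}. \tag{19}
$$

Let $d_B(n)$ be the infimum of $\mathcal A$ over paths from $n$ to a spiral. It is invariant under rigid rotations, and

$$
|\nabla d_B|\le2\sqrt{V_B}\le8\sqrt\ell,\qquad V_B\le4d_B . \tag{20}
$$

The gradient bound, valid almost everywhere, comes from adding to a path a short geodesic traversed at the optimal speed. The last bound comes from $|\dot V_B|\le8\sqrt{V_B}\,|\dot n|\le4(|\dot n|^2+V_B)$.

Take $f=\exp(s\,d_B/24)$. The right side of (15) is then at most $\frac14s^2\langle V_Bf^2\rangle$, and comparison with (18) gives $\langle V_Bf^2\rangle\le Cs^{-1/2}\langle f^2\rangle$. At least half of $\langle f^2\rangle$ therefore comes from the region $V_B\le2Cs^{-1/2}$. In that region (10) and (20) give $d_B\le C\ell^{3/2}s^{-1/4}\le\ell^{-5}$. Hence $\langle f^2\rangle\le2\exp(s\ell^{-5}/12)$, and in every low-lying state

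$$
\Pr(d_B\ge v)\le2\exp\{-s(v-\ell^{-5})/12\}. \tag{21}
$$

We now turn to topology, and show that $v$ may be taken as large as a multiple of $\ln\ell$. Put $D=\kappa\ln\ell$, with a constant $\kappa>0$ fixed below. Consider a path on an interval of $\ell$ or $\ell-1$ sites that joins two spirals and has action $\mathcal A\le5D$. Extend it by constants to all times, and set $R_x(\tau)=F_x(\tau)Z^{-x}$. The initial and final values of $R_x$ do not depend on $x$. We prove the following.

*For all but $O(\sqrt\ell\,\ln\ell)$ columns $x$, the curves $R_x(\tau)$ are defined at all times and are homotopic to one another with fixed endpoints.*

For integer $k$, call the space-time cell $[x-1,x]\times[k,k+1]$ *bad* if $|\mathbf t_x|>t_0$ at some time in it. We have

$$
\max_{[k,k+1]}|\mathbf t_x|^2\le2\int_k^{k+1}d\tau\,(|\mathbf t_x|^2+|\dot{\mathbf t}_x|^2),
$$

so the number $Q$ of bad cells is at most $C\mathcal A$. In every other cell, interpolate geodesically between $R_{x-1}$ and $R_x$. By (11), this gives a continuous $SO(3)$ field $R$ on the union of the good cells, with

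$$
\int|\nabla R|^2\le C_1\mathcal A . \tag{22}
$$

The constant $C_1$ depends only on $\xi$, and we choose $\kappa=1/(5C_1)$.

Call a column *safe* if it is farther than $\sqrt\ell$ from every bad cell. All but $O(Q\sqrt\ell)$ columns are safe. Suppose two safe columns were not homotopic. Together with two segments in the remote past and future, they would bound a rectangle along whose boundary $R$ is not contractible. This rectangle would have to contain bad cells.

We then use the ball construction of Sandier and Jerrard [17]. Center a unit disc on each bad cell of the rectangle. Whenever two discs meet, replace them by one disc that contains both and whose radius is the sum of theirs. Between mergers, let every radius grow according to $dr=r\,d\lambda$. Stop when the radii add up to $\sqrt\ell/2$. Each disc contains a bad cell, so until then all discs stay inside the rectangle.

Whenever the discs are disjoint, $R$ is noncontractible on at least one of their boundary circles. A noncontractible loop has length at least $2\pi$, so on that circle $\oint|\nabla R|^2\ge2\pi/r$. The annulus swept by the circle contributes at least $2\pi\,d\lambda$ to (22). Annuli swept at different stages are disjoint. Therefore

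$$
\ln\ell\ \ge\ C_1\mathcal A\ \ge\ 2\pi\ln\frac{\sqrt\ell}{2Q}\ \ge\ \pi\ln\ell-O(\ln\ln\ell), \tag{23}
$$

which is impossible for large $\ell$. This proves the assertion.

It remains to define the winding number. Fix a lift $q\in SU(2)$ of $Z$. Suppose a configuration $n$ on a window is joined to a spiral by a path of action less than $2D$. Lift the frames of that spiral to $SU(2)$ so that $g_{x+1}=g_xq$. There are two such lifts. Carry one of them back along the path, on every column where the frame is defined at all times. Set $g_x=0$ on the other columns and outside the window. We call the result $g=(g_x)$ a *spinor field* of $n$, and use the norm $\|g\|^2=\ell^{-1}\sum_x|g_x|^2$.

Let $g$ and $g'$ be spinor fields of $n$ and $n'$, on windows that coincide or are shifted by one site. Suppose that $|\mathbf n_x-\mathbf n'_x|\le1/\ell$ on the overlap. Then there is a unique sign $\sigma(g,g')$ such that, uniformly as $\ell\to\infty$,

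$$
\|g-\sigma(g,g')\,g'\|=o(1),\qquad \|g\|=1-o(1). \tag{24}
$$

Indeed, restrict both paths to the overlap and connect them by the geodesic from $n$ to $n'$. This geodesic can be traversed with action $O(1)$, so the whole path joins two spirals with action below $5D$. On all safe columns it carries the chosen lift of the first spiral to that of the second, times one common sign. On these columns the frames move by $O(1/\ell)$ along the geodesic. The other columns are a fraction $o(1)$ of the total, and (24) follows.

If three fields are related in pairs in this way, the product of their three signs is $+1$. Otherwise (24) would give $\|2g\|=o(1)$.

By a *chart* of $n$ on $B_z$ we mean a spinor field $g^z$ of any configuration that is within $1/(2\ell)$ of $n$ at each site of $B_z$. Given charts on consecutive windows, put

$$
\Gamma(g^x,g^y)=\prod_{z=x}^{y-1}\sigma(g^z,g^{z+1}). \tag{25}
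$$

By the rule for three signs, $\Gamma$ does not depend on the intermediate charts. The same product taken around the ring depends on no choice at all. This is the winding number $w(n)$, and it is invariant under translations.

Let $M(n)$ be the largest $d_{B_z}(n)$ among the windows involved. If $M(n)<2D$, then $n$ itself has spinor fields $g^z$. They serve as charts for all nearby configurations, so $w$ is defined and locally constant on the set $M<2D$.

Now rotate such a configuration by a slow sequence $u$. On $B_z$ the result $u\cdot n$ differs from the rigid rotation of $n$ by $u_z$ by at most $2\pi\ell/s$ at each site. Thus $u_zg^z$ is a chart of $u\cdot n$. Moreover, since $|u_{z+1}-u_z|\le\pi/s$, Eqs. (24) and (20) give

$$
\sigma(u_zg^z,u_{z+1}g^{z+1})=\sigma(g^z,g^{z+1}),\qquad |M(u\cdot n)-M(n)|\le1 . \tag{26}
$$

The LSM twist rotates spin $z$ by the angle $\pm2\pi z/L$ about the third axis. It is slow, and $u_{z+L}=-u_z$. Closing the product (25) around the ring therefore produces one extra sign:

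$$
w(u\cdot n)=-w(n). \tag{27}
$$

Finally, let $\mathcal G$ be the set $M\le D/4$. Since $D$ grows like $\ln s$, Eq. (21) allows us to fix $c>0$ so that, in every low-lying state,

$$
\Pr(n\notin\mathcal G)\le\epsilon\times(\text{number of windows}),\qquad\epsilon=s^{-10cs}. \tag{28}
$$

## III. Spectrum of the frustrated chain

In this section we insert the winding number into the variational bounds (16). We first treat rings with $L\le s^{cs}$, and then open strings on rings of any length. Let $\chi(v)$ equal $1$ for $v\le\frac12$ and $0$ for $v\ge1$, and be linear in between.

Let $\psi_0$ be a ground state and $U$ the LSM twist. When the energy of $U\psi_0$ is averaged over the two directions of twist, the terms odd in the angle cancel. The transverse part of a bond of range $r$ is multiplied by $\cos(2\pi r/L)$, and its norm is at most $s(s+1)$. For one of the two directions we thus have the usual estimate [2,3]

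$$
\langle U\psi_0|H-E_0|U\psi_0\rangle\le\delta_L . \tag{29}
$$

Suppose that a low-lying state $\psi$ is the lowest state in its momentum sector, and that all other states of this sector lie at least $\delta_L$ above it. We show that $\psi$ has a definite winding number.

Take $f=w\,\chi(M/D)$, extended by zero where $M\ge D$. This function is translation invariant and Lipschitz. Its gradient vanishes on $\mathcal G$, and $|\nabla f|^2\le s$ by (20). Thus $\langle|\nabla f|^2\rangle\le sL\epsilon$. The state $\Pi f\psi$ lies in the same sector as $\psi$, and its overlap with $\psi$ is $\langle f\rangle$. Equation (16) then gives

$$
\langle f^2\rangle-\langle f\rangle^2\le\Big(\frac C{\delta_L}+\frac1{2s}\Big)sL\epsilon\le L^2\epsilon . \tag{30}
$$

Let $\mathcal G_\pm$ be the part of $\mathcal G$ on which $w=\pm1$. The left side of (30) is at least $4\Pr(\mathcal G_+)\Pr(\mathcal G_-)$, while the two probabilities add up to at least $1-L\epsilon$. Hence, for one sign $\omega$,

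$$
\Pr(\mathcal G_\omega)\ge1-\eta,\qquad\eta=2L^2\epsilon\le2s^{-8cs}. \tag{31}
$$

If two normalized states have weight at least $1-\eta$ on disjoint sets, the Schwarz inequality gives

$$
\int dn\,|\psi(n)|\,|\psi'(n)|\le2\sqrt\eta . \tag{32}
$$

Statement (A) now follows by contradiction. If $E_1-E_0>2\delta_L$, the ground state is unique and satisfies (31). The state $U\psi_0$ has weight at least $1-\eta$ on the twisted set $u\cdot\mathcal G_\omega$, which is disjoint from $\mathcal G_\omega$ by (27). Thus $|\langle\psi_0|U\psi_0\rangle|^2\le4\eta$. Equation (29) then gives $(1-4\eta)(E_1-E_0)\le\delta_L$, contrary to the assumption.

For statement (C), choose $\psi_0$ with $S^z_{\rm tot}=0$ and definite momentum $k$. Since $s$ is half-integer, $U\psi_0$ has momentum $k+\pi$ [2,3]. By (29) and the hypothesis $E_2-E_0\ge4\delta_L$, the second level is a state $\psi_1$ of momentum $k+\pi$, with

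$$
E_1\le E_0+\delta_L,\qquad|\langle\psi_1|U\psi_0\rangle|^2\ge\tfrac34 .
$$

Both $\psi_0$ and $\psi_1$ satisfy (31). Their signs must be opposite, since otherwise (32) would make $\psi_1$ and $U\psi_0$ nearly orthogonal. Using $\Pi\,\mathbf S_x\Pi=(s+1)\Pi\,\mathbf n_x\Pi$ and (32) again, we find

$$
|\langle\psi_1|\mathbf S_x\cdot\mathbf S_{x+1}|\psi_0\rangle|\le2(s+1)^2\sqrt\eta . \tag{33}
$$

The diagonal matrix elements drop out of (7) by translation invariance. Its left side is therefore at most twice the bound (33), which proves (C).

For statement (B), let $M$ and $\mathcal G$ refer only to the windows $B_x,\dots,B_y$. No upper bound on $L$ is then needed. Suppose that $d_{B_x}(n)<\ell^{-4}$. By (10) and (20), the frame $F_x(n)$ is defined, and on $B_x$ the configuration is within $C\ell^{-3/2}$ of the spiral having this frame at $x$. For either lift $a$ of $F_x(n)$, the spinor field $h^x(a)$ of that spiral, with entries $aq^{z-x}$, is thus a chart of $n$. Define $h^y(b)$ in the same way from a lift $b$ of $F_y(n)$. We put

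$$
f^{\mu\nu}=\chi(M/D)\,\chi(\ell^4d_{B_x})\,\chi(\ell^4d_{B_y})\;a^\mu b^\nu\,\Gamma\big(h^x(a),h^y(b)\big),\qquad
G^{\mu\nu}=\Pi f^{\mu\nu}\Pi , \tag{34}
$$

where $a^\mu$ and $b^\nu$ are the real components of the two quaternions. The function is zero wherever a cutoff vanishes.

Changing the sign of $a$ or $b$ also changes the sign of $\Gamma$, so $f^{\mu\nu}$ is single valued. Locally we may choose $a$ and $b$ smoothly and keep the intermediate charts fixed. Then $\Gamma$ is constant by (24). It follows that $f^{\mu\nu}$ is Lipschitz, and (20) gives $\sum_{\mu\nu}|\nabla f^{\mu\nu}|^2\le C\ell^9\le s$.

Consider the part of $\mathcal G$ where $d_{B_x}$ and $d_{B_y}$ are both less than $\frac12\ell^{-4}$. By (21) and (28), it has probability at least $1-1/s$. There all three cutoffs equal one, so that $\sum_{\mu\nu}(f^{\mu\nu})^2=1$. Only $a$ and $b$ vary there, and each depends on two spins, so the gradient is bounded by a constant. Consequently

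$$
\sum_{\mu\nu}\langle(f^{\mu\nu})^2\rangle\ge1-\frac1s,\qquad\sum_{\mu\nu}\langle|\nabla f^{\mu\nu}|^2\rangle\le C . \tag{35}
$$

Together with (16), this proves (5).

Lastly, let $u$ be slow and constant on both end windows. It leaves $d_{B_x}$ and $d_{B_y}$ unchanged, and sends $a$ to $u_xa$ and $b$ to $u_yb$. On $\mathcal G$, the argument for (26) shows that $\Gamma$ and $\chi(M/D)$ are unchanged as well. Thus, for $n\in\mathcal G$,

$$
f^{\mu\nu}(u\cdot n)=\sum_{\mu'\nu'}(u_x)^{\mu}{}_{\mu'}(u_y)^{\nu}{}_{\nu'}\,f^{\mu'\nu'}(n). \tag{36}
$$

The left side is the multiplication operator $U^\dagger f^{\mu\nu}U$, and $U$ commutes with $\Pi$. Outside $\mathcal G$ both sides are bounded by one. The norm in (6) is therefore at most $2\sqrt{(y-x+1)\epsilon}\le s^{-cs}$. This completes the proof of (B).

## IV. Discussion

Fix any $a>0$ and take $L$ of order $e^{2as}$. For large $s$, statement (A) gives a second state within $CJ's^2e^{-2as}$ of the ground state. On rings much longer than the predicted correlation length, the integer spin chain therefore cannot have a unique ground state with the gap (2) above it. No change of the coefficient in the exponent repairs this: the infimum of $E_1-E_0$ over $L\ge s$ decreases faster than every exponential of $s$.

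This bears on the question raised in Ref. [7], of why the field theory seems to fail for half-integer spin only. The two winding sectors exist for both kinds of spin. The large-$N$ solution cannot see them, because the space of orthonormal pairs of $N$-component vectors is simply connected for $N\ge4$. The parity of $2s$ entered our proofs only through the momentum $2\pi s$ carried by the twist. For half-integer spin, momentum conservation makes the twisted state exactly orthogonal to the ground state. For integer spin, the winding number takes over this role up to the length $s^{cs}$.

Statement (B) is the counterpart of this effect in the thermodynamic limit. Take integer $s$, and let $u$ pass from $1$ to $-1$ on some stretch between the two end windows. Then $U$ acts only on that stretch, and by (6) it anticommutes with $G^{\mu\nu}$ on the ground state, up to $s^{-cs}$. In a gapped ground state a sufficiently slow twist has an almost sharp value, whose sign distinguishes valence bond phases [18]. The operators $G^{\mu\nu}$ reverse this sign throughout the interval, at a cost that does not grow with its length. In this sense the string tension between the two spinons is at most $CJ's^{-cs}$. This gives a precise form to the spin-$\frac12$ excitations suggested in Ref. [9]. Unlike the deconfined spinons of the spin-1 chain [13], they require no tuning of $J'/J$.

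Several questions remain open. We give no lower bound on any gap, and (A) says nothing about $L\to\infty$ at fixed $s$. For integer spin, the natural expectation is that the second state eventually rises in proportion to $L$, and that the triplets of Ref. [7] survive as very weakly confined pairs of spinons. Statement (C) assumes that the two lowest levels are isolated, as they would be in a gapped dimerized phase. The threshold $s_0$ is very large, so nothing follows for $s=1$, and there is no conflict with the diagonalizations of Ref. [7].

The exponent $s\ln s$ is probably not optimal either. It is the action of a vortex of size $\ell$, and our estimates control only lengths that are a power of $s$. If they could be extended to a length exponential in $s$, the exponent would become $s^2$, in line with the heuristic estimate of Ref. [11].

The proofs rest mainly on two properties of the chain: the Hamiltonian is a sum of local squares, and its classical ground states form a single copy of $SO(3)$. Triangular antiferromagnets on cylinders compatible with the $120^\circ$ order share both properties, and we expect the method to apply to them.
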